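\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\frakM}{\mathfrak M}
\newcommand{\frakS}{\mathfrak S}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title{Fibers of rank zero from two primes that differ by a fourth power}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G05; Secondary 11P32, 14J27}

\begin{abstract}
Zywina proved that the elliptic curve $y^2=x(x^2-x+T)$ over $\QQ(T)$ has rank $0$ and has infinitely many specializations of rank $0$. We give a simpler proof by specializing at $t=p/(4z^4)$, where $p$ and $q=p-z^4$ are primes congruent to $3$ modulo $8$. For these fibers the descent comes down to one sign condition and two facts: $-1$ is not a square modulo $p$, and $2$ is not a square modulo $q$. The existence of infinitely many such pairs of primes follows quickly from the Siegel--Walfisz theorem and Weyl's estimate, so Green's theorem on progressions in the primes is not needed.
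\end{abstract}

\maketitle

\section{Introduction}

Consider a nonisotrivial elliptic curve $E$ over $\QQ(T)$ with a fixed Weierstrass model. Substituting a rational number $t$ for $T$ yields, with finitely many exceptions, an elliptic curve $E_t$ over $\QQ$. The group $E(\QQ(T))$ is finitely generated \cite{LN}; call its rank $r$. By Silverman's specialization theorem \cite{Sil83}, only finitely many of the groups $E_t(\QQ)$ have rank below $r$. It is conjectured that infinitely many of them have rank exactly $r$, cf.~\cite{CP}. The first unconditional example is due to Zywina \cite[Theorem~1.2]{Zyw25a}, and our aim is to give a simpler proof of his result.

\begin{thm}[Zywina] \label{T:main}
For the elliptic curve $E\colon y^2=x(x^2-x+T)$ over $\QQ(T)$, the rank of $E(\QQ(T))$ is $0$, and there are infinitely many $t\in\QQ$ such that the rank of $E_t(\QQ)$ is $0$.
\end{thm}

Our specializations are as follows. Suppose that $p$ and $q$ are primes congruent to $3$ modulo $8$ with $p-q=z^4$ for a positive integer $z$; an example is $19-3=2^4$. With $t:=p/(4z^4)$, the curve $E_t$ has the model
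\[
y^2=x(x^2-4z^2x+4p)
\]
of discriminant $-2^{12}p^2q$. The point is that $z$ does not appear in the discriminant, so we never need to know how it factors. In \S\ref{S:main}, a descent of a few lines shows that $E_t(\QQ)$ has rank $0$. The same descent applies to $E(\QQ(T))$.

In \S\ref{S:primes}, we prove that there are infinitely many such pairs $(p,q)$. The fourth power helps here too. It supplies all the cancellation on the minor arcs, so no minor arc estimate for a sum over primes is required.

Altogether, we quote only the finite generation of Mordell--Weil groups, the formalism of descent by $2$-isogeny, the Siegel--Walfisz theorem and Weyl's estimate.

\subsection{Some earlier results} \label{SS:earlier}

Caro and Pasten \cite{CP} proved the conjecture for the Legendre family assuming that there are infinitely many Mersenne primes. Melistas \cite{Mel} gave unconditional examples with infinitely many fibers of rank at most $r+1$.

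The proof of Theorem~\ref{T:main} in \cite{Zyw25a} takes $t=(m+n)/(2m)$, where $m$, $m+n$, $m+2n$ are primes supplied by Green's theorem \cite{Green}. One Selmer group is computed by a local analysis that includes the prime $2$. The other is obtained from Cassels' formula, using Tate's algorithm, tables of local root numbers and a comparison of real periods. The generic rank then comes from Silverman's theorem. None of these tools is used below. Zywina remarks that an adaptation of van der Corput's argument could replace Green's theorem; that route needs Vinogradov's estimate for sums over primes, which we also avoid. Theorem~\ref{T:main} is now a special case of \cite[Theorem~4.1]{Zyw26} as well, a much more general result that rests on Kai's extension of the work of Green, Tao and Ziegler.

Several of our ingredients come from earlier work. In \cite{Zyw25b}, Zywina gives $t$ a square denominator so that a fiber of type $\mathrm{I}_0^*$ at infinity creates no bad primes. Our fourth power is the analogue for a fiber of type $\mathrm{III}^*$. The valuation arguments in Lemma~\ref{L:descent} are standard. Versions of them appear in \cite{Zyw25a,Zyw25b} and, over function fields, in \cite{Zyw26}. Byeon and Jeong \cite{BJ} used two primes related by a polynomial value to construct curves of rank $2$ under the parity conjecture. Finally, Lemma~\ref{L:primes} is known: it follows from the bound of Balog, Pelik\'an, Pintz and Szemer\'edi \cite{BPPS}, and it is a special case of \cite[Theorem~1.3]{TZ}. We include a direct proof to show that neither of these deeper theorems is needed. It is a classical circle method argument, of the kind Perelli \cite{Per} used for Goldbach numbers among polynomial values. What we add is the choice of fibers, which makes both the descent and the problem about primes easy.

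\section{Main computation} \label{S:main}

Let $R$ be $\ZZ$ or $\QQ[T]$, and let $K$ be its fraction field. Take $a,b\in R$ such that neither $b$ nor $a^2-4b$ is a square in $K$, and define the elliptic curves
\[
C\colon y^2=x(x^2+ax+b) \qquad\text{and}\qquad C'\colon y^2=x(x^2-2ax+a^2-4b).
\]
We recall descent by $2$-isogeny from \cite[\S X.4, Example~4.8]{Sil09}; the following facts hold over every field of characteristic $0$, cf.~\cite[\S3.1]{Zyw26}. There are isogenies $\phi\colon C\to C'$ and $\hat\phi\colon C'\to C$, each with kernel generated by $(0,0)$, such that $\hat\phi\circ\phi=[2]$. There is a homomorphism
\[
\delta\colon C(K)\to K^\times/(K^\times)^2
\]
with kernel $\hat\phi(C'(K))$ that sends $(0,0)$ to the class of $b$ and every other affine point $(x,y)$ to the class of $x$. The corresponding homomorphism for $C'$ has kernel $\phi(C(K))$.

Write $D(a,b)$ for the image of $\delta$. It contains the nontrivial class of $b$.

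\begin{lemma} \label{L:descent}
\hfill
\begin{enumerate}
\item If $D(a,b)$ and $D(-2a,a^2-4b)$ both have order $2$, then $C(K)$ has rank $0$.
\item Every class in $D(a,b)$ is represented by a squarefree divisor of $b$ in $R$.
\item If $d\in R$ represents a nontrivial class in $D(a,b)$, then
\begin{equation} \label{E:norm}
a^2-4b=s^2-dw^2
\end{equation}
for some $s,w\in K$. Consequently, $d$ is a square modulo each prime $\pi$ of $R$ for which $\ord_\pi(a^2-4b)$ is odd.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The hypothesis says that $C(K)=\langle(0,0)\rangle+\hat\phi(C'(K))$ and $C'(K)=\langle(0,0)\rangle+\phi(C(K))$. Hence $C(K)=\langle(0,0)\rangle+2C(K)$. The quotient of $C(K)$ by its torsion subgroup is thus free of finite rank and $2$-divisible, so it is trivial.

(ii) Take $(x,y)\in C(K)$ with $x\neq0$, and a prime $\pi\nmid b$. If $\ord_\pi(x)\neq 0$, then $\ord_\pi(x^2+ax+b)$ is $0$ or $2\ord_\pi(x)$. The equation of $C$ then shows that $\ord_\pi(x)$ is even.

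(iii) The class of $d$ is $\delta((x,y))$ for some affine point. Whether or not $x=0$, this is also the class of $x^2+ax+b$. So $(2x+a)^2-(a^2-4b)=4(x^2+ax+b)=dw^2$ for some $w\in K$, which gives (\ref{E:norm}). If $d$ is not a square modulo $\pi$, then $\ord_\pi(s^2-dw^2)=2\min\{\ord_\pi(s),\ord_\pi(w)\}$ is even.
\end{proof}

From now on, $E$ is the curve of Theorem~\ref{T:main}.

\begin{lemma} \label{L:fibers}
Let $p$ and $q$ be primes congruent to $3$ modulo $8$ with $p-q=z^4$ for a positive integer $z$. Then $E_t(\QQ)$ has rank $0$ for $t:=p/(4z^4)$.
\end{lemma}
\begin{proof}
The map $(x,y)\mapsto(4z^2x,8z^3y)$ identifies $E_t$ with the curve $C$ for which $(a,b)=(-4z^2,4p)$. Here $a^2-4b=-16q$. By Lemma~\ref{L:descent}(i), it suffices to show that $D(-4z^2,4p)$ and $D(8z^2,-16q)$ have order at most $2$. We apply parts (ii) and (iii) of that lemma.

Since $-16q<0$, equation (\ref{E:norm}) forces $d>0$. Thus $D(-4z^2,4p)$ is a subgroup of $\{1,2,p,2p\}$. It does not contain $2$, because $2$ is not a square modulo $q$.

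Dividing $x$ by $4$ and $y$ by $8$ shows that $D(8z^2,-16q)=D(2z^2,-q)$, which is a subgroup of $\{\pm1,\pm q\}$. It does not contain $-1$, because $(2z^2)^2+4q=4p$ and $-1$ is not a square modulo $p$.
\end{proof}

\begin{lemma} \label{L:generic}
The rank of $E(\QQ(T))$ is $0$.
\end{lemma}
\begin{proof}
The two groups to consider are $D(-1,T)$ and $D(2,1-4T)$. In both cases $b$ is linear, so by Lemma~\ref{L:descent}(ii) the group is generated by $b$ together with the constants $d\in\QQ^\times$ that it contains. In both cases $a^2-4b$ is also linear, namely $1-4T$ or $16T$, so it is a prime with residue field $\QQ$. By Lemma~\ref{L:descent}(iii), each such constant $d$ is a square. Hence both groups have order $2$, and Lemma~\ref{L:descent}(i) applies.
\end{proof}

\section{Primes that differ by a fourth power} \label{S:primes}

\begin{lemma} \label{L:primes}
There are infinitely many pairs of primes $p>q$, both congruent to $3$ modulo $8$, for which $p-q$ is a fourth power.
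\end{lemma}

Set $e(x):=\exp(2\pi i x)$. We write $\mu$ and $\varphi$ for the functions of M\"obius and Euler, and $\ell$ always denotes a prime. The proof uses two classical estimates.

\smallskip
\noindent\emph{The Siegel--Walfisz theorem} \cite[\S22]{Dav}. Fix $A>0$. For $Y\geq 3$, $0\leq y\leq Y$ and coprime integers $c$ and $m$ with $1\leq m\leq(\log Y)^A$, we have
\[
\sum_{\ell\leq y,\ \ell\equiv c \bmod m}\log \ell=\frac{y}{\varphi(m)}+O_A\big(Y(\log Y)^{-A}\big).
\]

\noindent\emph{Weyl's estimate}, in the form given in \cite[Lemma~4.4]{GT}. There is an absolute constant $B\geq1$ with the following property. If $X$ is a positive integer, $\theta\in\RR$, $0<\eta<1/2$ and $|\sum_{u=1}^X e(\theta u^4)|\geq\eta X$, then there are integers $a$ and $k$ with $1\leq k\leq\eta^{-B}$ and $|k\theta-a|\leq\eta^{-B}X^{-4}$.

\begin{proof}[Proof of Lemma~\ref{L:primes}]
Take a large integer $X$, and set $N:=4X^4$, $L:=\log N$ and $Q:=2L^{3B}$. Define $\lambda(n):=\log(8n+3)$ if $1\leq n\leq N$ and $8n+3$ is prime, and $\lambda(n):=0$ otherwise. With
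\[
S(\alpha):=\sum_{n}\lambda(n)e(n\alpha)\qquad\text{and}\qquad H(\alpha):=\frac1X\sum_{u=1}^Xe(2u^4\alpha),
\]
orthogonality gives
\[
I:=\int_{\RR/\ZZ}|S(\alpha)|^2H(\alpha)\,d\alpha=\frac1X\sum_{u=1}^X\sum_n\lambda(n)\lambda(n+2u^4).
\]
Each nonzero term gives a different pair $q=8n+3$, $p=q+(2u)^4$ of the required kind. It therefore suffices to show that $I\to\infty$ as $X\to\infty$.

Let $\frakM\subseteq\RR/\ZZ$ be the union of the arcs $\{a/k+\beta:|\beta|\leq Q/N\}$ with $1\leq a\leq k\leq Q$ and $\gcd(a,k)=1$. These arcs are disjoint for large $X$, and their total length is at most $2Q^3/N$.

\smallskip
\emph{Minor arcs.} If $|H(\alpha)|\geq L^{-3}$, then Weyl's estimate with $\theta=2\alpha$ gives $|\alpha-a/(2k)|\leq Q/N$ with $2k\leq Q$, and hence $\alpha\in\frakM$. By Parseval's identity, the complement of $\frakM$ thus contributes at most $L^{-3}\sum_n\lambda(n)^2=O(N/L)$ to $I$ in absolute value.

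\smallskip
\emph{Major arcs.} We claim that, once $X$ is large, every even integer $h$ with $0<h\leq N/2$ satisfies
\begin{equation} \label{E:major}
\int_\frakM|S(\alpha)|^2e(h\alpha)\,d\alpha\geq N/2;
\end{equation}
the integral is real since $\frakM=-\frakM$. Averaging (\ref{E:major}) over $h=2u^4$ gives $I\geq N/2-O(N/L)$, so the claim will finish the proof.

Fix an arc with center $a/k$. Split $n$ into residue classes $j$ modulo $k$, and apply the Siegel--Walfisz theorem to the class $8j+3$ modulo $8k$. A class that is not coprime to $8k$ contains at most one prime. Uniformly for $0\leq x\leq N$, we obtain
\[
\sum_{n\leq x}\lambda(n)e(an/k)=\sigma x+O(N/Q^5),\qquad\text{where}\quad
\sigma:=\frac{8}{\varphi(8k)}\sum_{\substack{j\bmod k\\ \gcd(8j+3,k)=1}}e(aj/k).
\]
If $k$ is even, then the terms $j$ and $j+k/2$ cancel and $\sigma=0$. If $k$ is odd, then $8j+3$ runs over the units modulo $k$. In this case the sum over $j$ is a root of unity times the sum of the primitive $k$-th roots of unity, which is $\mu(k)$. In both cases $|\sigma|=2|\mu(2k)|/\varphi(k)$.

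Set $V(\beta):=\sum_{n=1}^Ne(n\beta)$. For $|\beta|\leq Q/N$, partial summation gives $S(a/k+\beta)=\sigma V(\beta)+O(N/Q^4)$, and hence $|S(a/k+\beta)|^2=|\sigma V(\beta)|^2+O(N^2/Q^4)$. Summing over the arcs, we find that the integral in (\ref{E:major}) equals $4\frakS J+O(N/Q)$, where
\[
\frakS:=\sum_{k\leq Q}\frac{\mu(2k)^2}{\varphi(k)^2}\,c_k(h),\qquad
J:=\int_{-Q/N}^{Q/N}|V(\beta)|^2e(h\beta)\,d\beta,
\]
and $c_k(h):=\sum_{a\in(\ZZ/k\ZZ)^\times}e(ah/k)$ is Ramanujan's sum.

On $[-\frac12,\frac12]$, the function $|V(\beta)|^2e(h\beta)$ has integral $N-h$, and $|V(\beta)|\leq1/|\beta|$. So $J=N-h+O(N/Q)\geq N/2-O(N/Q)$.

To bound $\frakS$, write an odd squarefree $k$ as $dm$ with $d:=\gcd(k,h)$. The sum $c_k(h)$ is multiplicative in $k$, and $c_\ell(h)$ is $\ell-1$ or $-1$ according as $\ell$ divides $h$ or not. Thus $c_k(h)=\varphi(d)\mu(m)$ and
\[
\frakS=\sum_{d\mid h,\ d\leq Q}\frac{\mu(2d)^2}{\varphi(d)}\sum_{\substack{m\leq Q/d\\ \gcd(m,h)=1}}\frac{\mu(m)}{\varphi(m)^2}.
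\]
Each inner sum contains the term $m=1$, and it involves only odd $m$ since $h$ is even. It is therefore at least
\[
2-\prod_{\ell>2}\Big(1+\frac1{(\ell-1)^2}\Big)\geq2-\exp\Big(\sum_{n\geq1}\frac1{4n^2}\Big)\geq 2-\exp(1/2)>\frac13.
\]
Keeping only $d=1$ gives $\frakS>1/3$. The integral in (\ref{E:major}) is thus at least $2N/3-O(N/Q)$, uniformly in $h$, which proves the claim.
\end{proof}

\section{Proof of Theorem~\ref{T:main}} \label{S:proof}

The assertion about $E(\QQ(T))$ is Lemma~\ref{L:generic}. For each of the infinitely many pairs $(p,q)$ of Lemma~\ref{L:primes}, set $t:=p/(4(p-q))$. The group $E_t(\QQ)$ has rank $0$ by Lemma~\ref{L:fibers}. Since $p/q=4t/(4t-1)$, different pairs give different values of $t$. This completes the proof. \qed

\end{document}
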